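\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\mathsf d}
\newcommand{\dv}{\operatorname{div}}

\title{Optimal convergence rates for monotone approximations to non-linear continuity equations with rough force fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that monotone schemes for $\partial_tu+\dv(a\,f(u))=0$ converge in $L^1$ at the rate $|\log h|^{-p}$ when $a$ lies in $W^{1,p}$, $1<p<\infty$, and the initial datum and $\dv a$ have this logarithmic modulus of continuity. The discrete and exact solutions keep the same modulus. The exponent $p$ is optimal for every smooth non-constant flux, and it replaces the regularity exponent $1/p$ obtained by Ben Belgacem and Jabin for $p\le2$. The mesh may be unstructured and the divergence may be unbounded. For $BV$ fields the schemes still converge, but the estimate with $p=1$ is false. The proofs rest on a weighted commutator estimate for the heat kernel.
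\end{abstract}

\section{Introduction}
\subsection{The model}
This article determines how fast monotone numerical schemes approach the entropy solution of
\begin{equation}\label{eq}
\partial_tu+\dv\big(a(t,x)\,f(u)\big)=0,\qquad t\in[0,T],\quad x\in\T^d=\R^d/\Z^d,
\end{equation}
when the velocity field has only one derivative in $L^p$. The flux $f(u)=u$ gives the linear continuity equation, and $f(u)=u(1-u)$ describes transport with congestion. Solutions may develop shocks, and they may also lose all Sobolev regularity through mixing.

Throughout, densities take values in $[0,1]$, and
\begin{equation}\label{hyp}
f(0)=0,\quad \|f'\|_{L^\infty}\le1,\quad a\in L^1(0,T;BV(\T^d)),\quad D:=\dv a\in L^1([0,T]\times\T^d).
\end{equation}
The interval $[0,1]$ is invariant if $f(1)=0$ or $D=0$. Other bounded non-negative densities and Lipschitz fluxes reduce to this setting by scaling. Entropy solutions are meant in the sense of Kruzhkov \cite{Kr}; see Definition \ref{def}. We write $\|\cdot\|_q$ for the norm of $L^q(\T^d)$, $\xi\wedge\zeta=\min(\xi,\zeta)$, and
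\[
b(t)=\|a(t)\|_1+|\nabla a(t)|(\T^d),\qquad B=1+\int_0^Tb\,dt,\qquad A_p=\int_0^T\|\nabla a(t)\|_p\,dt.
\]
Unless stated otherwise, constants $C$ depend only on $d$ and $p$.

\subsection{An example of application: the optimal regularity for Eq.~\eqref{eq}}
We measure distance and regularity together through
\[
\omega(g,g';r)=\sup_{|z|\le r}\|g(\cdot+z)-g'\|_1,\qquad \omega(g;r)=\omega(g,g;r),\qquad \Omega(r)=\int_0^T\omega(D(t);r)\,dt,
\]
and we set $[g]_p=\int_0^1|\log r|^{p-1}\,\omega(g;r)\,dr/r$.

\begin{thm}\label{threg}
Let $1<p<\infty$ and $A_p<\infty$. Every entropy solution satisfies, for $t\le T$ and $0<r\le1/2$,
\begin{align}
\omega(u(t);r)&\le C\Big(\omega(u(0);\sqrt r)+\Omega(\sqrt r)+\frac{A_p^p}{|\log r|^p}\Big),\label{reg}\\
[u(t)]_p&\le C\Big([u(0)]_p+\int_0^T[D(s)]_p\,ds+A_p^p\Big).\notag
\end{align}
\end{thm}

Non-linearity of the flux does not improve the exponent.

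\begin{thm}\label{thopt}
Let $d\ge2$, $1<p<\infty$, $T=1$, and let $f$ be $C^3$ and non-constant on some subinterval of $[0,1]$. There are $c,C>0$, depending on $d,p,f$, such that for each $0<r\le1/2$ one can find a divergence-free field $a$ and an entropy solution $u$ with
\[
\sup_t\big(\|a(t)\|_\infty+\|\nabla a(t)\|_p\big)+\|\nabla u(0)\|_1\le C,\qquad \omega(u(1);r)\ge c\,|\log r|^{-p}.
\]
\end{thm}

Regularity for \eqref{eq} was first studied by Ben Belgacem and Jabin \cite{BJ13,BJ}. In \cite{BJ} they assume that $D$ is bounded and control a semi-norm $\|u\|_{1,\theta}$, which amounts to the bound $\omega(u;r)=O(|\log r|^{\theta-1})$. They need $\theta\ge1-1/p$, so their modulus is at best $|\log r|^{-1/p}$.

More is known in the linear case. The Lagrangian estimates of Crippa and De Lellis \cite{CD} were sharpened by Bru\`e and Nguyen \cite{BN}, who obtained the optimal exponent $p$. That method follows a flow, which is not available for non-linear fluxes or for schemes. Eulerian arguments for divergence-free fields give the exponent $1$ \cite{Le,BCDJ} and, by Meyer and Seis \cite{MS}, the exponents strictly below $p$; see also \cite{HS1}.

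\section{The numerical schemes and main results}
For smooth fields, error estimates for monotone schemes go back to Kuznetsov \cite{Ku}; see \cite{EGH} for general meshes. For Sobolev fields and the linear upwind scheme, Boyer \cite{Bo} proved strong convergence, and Schlichting and Seis \cite{SS1,SS2} found the optimal rate in a weak distance. Jabin and Zhou \cite{JZ} propagated logarithmic regularity for this scheme on meshes with a periodic pattern. For non-linear fluxes, the main theorem of \cite{BJ} propagates the modulus $|\log r|^{-1/p}$ on Cartesian grids for $1<p\le2$, which yields compactness. We know of no earlier error estimate for non-linear fluxes and Sobolev fields.

\subsection{Description of the schemes}
A mesh is a finite partition of $\T^d$ into cells $V_i$. We identify a family $(w_i)$ with the function equal to $w_i$ on $V_i$. Given times $0=t_0<\dots<t_{\bar n}=T$, a \emph{monotone scheme} is a recursion
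\[
u^{n+1}=S^n(u^n),\qquad\text{where}\quad 0\le w\le w'\le1\ \Longrightarrow\ S^n(w)\le S^n(w').
\]
We assume $0\le u^n\le1$, and we set $u_h(t)=u^n$ on $[t_n,t_{n+1})$ and $u_h(T)=u^{\bar n}$.

Let $\bar a^n$, $\bar D^n$, $b_n$ be the integrals of $a$, $D$, $b$ over $[t_n,t_{n+1}]$. The consistency error $\eps_n$ is the best constant in
\begin{equation}\label{cons}
\Big|\int(S^n(w)-w)\,\varphi-\int f(w)\,\bar a^n\cdot\nabla\varphi\Big|\le\eps_n\|\varphi\|_{C^2}
\end{equation}
over all $\varphi\in C^2(\T^d)$ and all $w=u^n\wedge k$, $k\in[0,1]$. The error on the divergence is
\[
\delta_n=\int\sup_{0\le k\le1}\big|S^n(k)-k+f(k)\bar D^n\big|\,dx,\qquad \delta_h=\sum_n\delta_n.
\]
Finally, $\eta\in(0,1/2]$ denotes any number with $\eta\ge\sum_n\eps_n+\max_nb_n$. We have two families in mind.

\medskip\noindent\emph{(I) Cartesian schemes.} These are the multi-point schemes of \cite{BJ}, with the moment condition in pointwise form. The cells are cubes of side $h$, the time step is $\Delta t$, and discrete velocities $a^n_m\in\R^d$ are given. The scheme is assumed monotone and reads
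\[
S^n(w)_i=w_i-\frac{\Delta t}h\sum_{l=1}^d\sum_{m\in\Z^d}\big(F^l_{i+\mathbf e_l-m}-F^l_{i-m}\big)(a^n_m,w_m),
\]
where, for some $0<\gamma\le1$,
\[
\sum_jF_j^l(v,k)=v_l\,f(k),\qquad \sum_j(1+|j|^\gamma)\,|F^l_j(v,k)|\le C_0\,(1+|v|)\,k.
\]

\noindent\emph{(II) Finite volume schemes.} Each cell is a convex polyhedron of diameter $h_i\le h\le1/4$ that contains a ball of radius $h_i/C_0$. Let $\Gamma_{ij}$ be the face between $V_i$ and $V_j$, and $a^n_{ij}$ the flux of $\bar a^n$ through it from $V_i$ to $V_j$. The scheme is
\[
S^n(w)_i=w_i-\frac1{|V_i|}\sum_jF^n_{ij}(w_i,w_j),\qquad F^n_{ij}(k,k')=-F^n_{ji}(k',k),\qquad F^n_{ij}(k,k)=a^n_{ij}f(k).
\]
Here $F^n_{ij}$ is non-decreasing in its first argument, non-increasing in its second, and Lipschitz in each with constant $L^n_{ij}=L^n_{ji}$. We impose the CFL condition $\sum_jL^n_{ij}\le|V_i|/4$, which makes the scheme monotone. The numerical diffusion is $\nu=\sum_{n,i,j}h_i^2L^n_{ij}$. For the upwind, Godunov and Engquist--Osher fluxes one can take $L^n_{ij}=|a^n_{ij}|$, and the trace inequality gives $\nu\le CBh$.

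\begin{prop}\label{propcons}
With constants that also depend on $C_0$, schemes of type (I) satisfy
\[
\eps_n\le Ch^\gamma\Delta t\,(1+\|a^n\|_1)+C\|\Delta t\,a^n-\bar a^n\|_1,
\]
and schemes of type (II) satisfy $\sum_n\eps_n\le C(\sqrt{B\nu}+Bh)$ and $\delta_h\le C\,\Omega(h)$.
\end{prop}

\subsection{Main results}
\begin{thm}\label{thmain}
Let $1<p<\infty$, $A_p<\infty$ and $\alpha=1/(200(d+7))$. For a monotone scheme, put
\[
\mathcal E(r)=\frac{A_p^p}{|\log r|^p}+\omega(u^0;r^\alpha)+\Omega(r^\alpha)+\delta_h+B^3\eta^\alpha.
\]
Then for all $t\le T$, all $r\in[\eta,1/2]$ and every entropy solution $u$,
\[
\omega(u_h(t);r)\le C\,\mathcal E(r),\qquad \|u_h(t)-u(t)\|_1\le C\big(\|u^0-u(0)\|_1+\mathcal E(\eta)\big).
\]
\end{thm}

\begin{cor}[Rate of convergence]\label{corrate}
Let $a\in L^\infty(0,T;W^{1,p})$ with $1<p<\infty$, and let $u$ be an entropy solution with $\omega(u(0);r)+\Omega(r)=O(|\log r|^{-p})$. Take time steps $O(h)$ and let $u^0$ be the cell average of $u(0)$. Use a scheme of type (II) with $\nu=O(h)$, or one of type (I) with $a^n$ the space-time cell average of $a$ and $\delta_h=O(|\log h|^{-p})$. Then
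\[
\sup_t\|u_h(t)-u(t)\|_1=O(|\log h|^{-p}),
\]
with a constant that depends only on the bounds assumed. For $d$ and $f$ as in Theorem \ref{thopt}, no piecewise constant approximation on quasi-uniform meshes has a better uniform rate.
\end{cor}

As in \cite{BJ}, the regularity estimate can also be stated with discrete data alone.

\begin{cor}\label{cordisc}
Let $1<p<\infty$ and $f\not\equiv0$. Consider a scheme of type (I) such that $S^n(k)=k-\Delta t\,D^n\tilde f(k)$ for some cellwise constant $D^n$ and some $|\tilde f|\le M$. Assume $\Delta t\,|a^n|\le Mh$ and
\[
\Delta t\sum_n\Big(\|a^n\|_p+\frac1h\sum_l\|a^n(\cdot+h\mathbf e_l)-a^n\|_p\Big)\le M.
\]
Let $0<q\le p$. If $\omega(u^0;r)+\Delta t\sum_n\omega(D^n;r)\le M|\log r|^{-q}$ for $h\le r\le1/2$, then $\omega(u^n;r)\le C|\log r|^{-q}$ in the same range. The constant depends only on $d,p,q,\gamma,C_0,M,T,f$.
\end{cor}

The main theorem of \cite{BJ} corresponds to $q\le1/p$, $p\le2$ and bounded $D^n$.

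\begin{rem}
Unlike \cite{BJ}, we work with bounded densities on the torus. Truncation gives some information on unbounded data. Suppose that $D=0$, and that a scheme of type (I) or (II) preserves constants and satisfies its assumptions for all non-negative states. It is an $L^1$ contraction \cite{CT}, so replacing $u^0\in L^q$ by $u^0\wedge R$ changes $u_h$ by at most $R^{1-q}\|u^0\|_q^q$. Theorem \ref{thmain}, applied after dividing by $R=|\log r|^{p/q}$, bounds $\omega(u_h(t);r)$ by $C\omega(u^0;r^\alpha)+O(|\log r|^{-p(1-1/q)})$. This exponent exceeds $1$ in the range $q>p/(p-1)$ of \cite{BJ}.
\end{rem}

At the endpoint $p=1$, convergence survives and the rate does not.

\begin{thm}\label{thbv}
Assume only \eqref{hyp}.
\begin{enumerate}
\item Entropy solutions are unique. They exist for every datum if $f(1)=0$ or $D=0$.
\item Let $M>0$ and let $\omega_0(r)\to0$ as $r\to0$. There is a function $\mu$ with $\mu(0^+)=0$, depending only on $d,f,M,\omega_0$, with the following property. If $B\le M$ and $\omega(u(0);\cdot)+\Omega\le\omega_0$, then every monotone scheme satisfies
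\[
\sup_t\|u_h(t)-u(t)\|_1\le\mu\big(\eta+\delta_h+\|u^0-u(0)\|_1\big).
\]
\item For $d\ge2$, \eqref{reg} and the error estimate of Theorem \ref{thmain} are false with $p=1$.
\end{enumerate}
\end{thm}

Part 3 is a direct consequence of the counterexample to Bressan's mixing conjecture by Bou-Rabee and Cooperman \cite{BC}. Parts 1 and 2 adapt the argument of Ambrosio \cite{Am}; see \cite{GS} for kinetic solutions with $W^{1,1}$ fields. Our $\mu$ comes from compactness, and we do not determine its optimal size. For linear mixing by $BV$ fields, the explicit bound known to us is a tower of exponentials \cite{HS2}.

\section{The main commutator estimate}
\subsection{The estimate}
Let $G_s$ be the heat kernel of $\T^d$ and $P_sg=G_s\star g$. For a time-independent field $a$, define
\[
\mathcal R_s(g_1,g_2)=\iint\Big((a(x)-a(y))\cdot\nabla G_s(x-y)+D(x)\,G_s(x-y)\Big)g_1(x)\,g_2(y)\,dx\,dy.
\]
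For $0<r\le1$ and $N>0$ we use the truncated semi-norms
\[
[g,g']_{r,N}=\int_0^N\lambda^{p-1}\,\omega(g,g';re^{-\lambda})\,d\lambda,\qquad [g]_{r,N}=[g,g]_{r,N},
\]
and we write $s_\lambda=r^2e^{-2\lambda}$.

\begin{prop}\label{propcom}
Let $1<p<\infty$, $a\in W^{1,p}(\T^d)$ and $0\le g_1,g_2\le1$. Then
\[
\int_0^N\lambda^{p-1}|\mathcal R_{s_\lambda}(g_1,g_2)|\,d\lambda\le C\|\nabla a\|_p\big([g_1]_{r,N}+[g_2]_{r,N}\big)^{1-1/p}+C\,[D]_{r,N}.
\]
\end{prop}

\subsection{The connection with earlier commutator estimates}
The form $\mathcal R_s$ is the commutator of DiPerna and Lions \cite{DL} for a Gaussian mollifier. Ambrosio and Trevisan \cite{AT} expressed it by interpolating along the heat flow. Bru\`e, Colombo, De Philippis and Johansson \cite{BCDJ} combined that formula with Hilbert's inequality and the square function to bound $\int|\mathcal R_s|\,ds/s$ when $D=0$. We use their argument in Step 2 below.

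Two things are added here. First, we allow the weight $\lambda^{p-1}$ and bound the commutator by a power of the quantity being propagated. Estimates of this form appear in \cite{MS} for weights of lower order, and the endpoint is left open there. Lemmas \ref{lemsq} and \ref{lemint} are what reach it. Second, we arrange the interpolation so that $D$ enters only through its $L^1$ modulus of continuity.

\subsection{Technical lemmas}
\begin{lem}\label{lemmod}
For $0<s\le1$ one has $\omega(g;r)\le2\,\omega(g,g';r)$ and
\begin{gather}
C^{-1}\omega(g,g';\sqrt s)\le\iint G_s(x-y)\,|g(x)-g'(y)|\,dx\,dy\le C\,\omega(g,g';\sqrt s),\label{equiv}\\
\|g-P_sg\|_1+\sqrt s\,\|\nabla P_sg\|_1\le C\,\omega(g;\sqrt s).\label{Kf}
\end{gather}
\end{lem}
\begin{proof}
Let $\phi(z)=\|g(\cdot+z)-g'\|_1$. The triangle inequality gives the first claim, and then $\phi(z)\le(3+2|z|/r)\,\omega(g,g';r)$. The upper bounds follow by integrating against the Gaussian on $\R^d$ and its gradient, which has mean zero. For the lower bound, average $\phi(z)\le\phi(y)+\phi(y')+\phi(z-y+y')$ over $|y|,|y'|\le\sqrt s$.
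\end{proof}

\begin{lem}\label{lemsq}
Let $Q_sg=\int_0^s|\nabla P_\tau g|^2\,d\tau$. If $0\le g\le1$, $s\le1$ and $1\le q<\infty$, then
\[
\int(Q_sg)^q\,dx\le C_q\,\omega(g;\sqrt s).
\]
\end{lem}
\begin{proof}
We use the Littlewood--Paley inequality $\|(Q_\infty g)^{1/2}\|_{2q}\le C_q\|g\|_{2q}$. It is classical on $\R^d$ \cite[Ch.~I, \S6]{St}, and passes to $\T^d$ by restricting $g$ to large cubes. Together with Minkowski's inequality it gives
\[
\|Q_sg\|_q\le2\|Q_s(g-P_sg)\|_q+2\|Q_sP_sg\|_q\le C_q\|g-P_sg\|_{2q}^2+2\|\sqrt s\,\nabla P_sg\|_{2q}^2.
\]
The functions $g-P_sg$ and $\sqrt s\,\nabla P_sg$ are bounded by a constant, and their $L^1$ norms are controlled by \eqref{Kf}.
\end{proof}

\begin{lem}\label{lemint}
Let $p'=p/(p-1)$ and $q=2p'$. For every measurable $F\ge0$,
\[
\Big(\int_0^N\lambda^{p-2}F(\lambda)\,d\lambda\Big)^{p'}\le C\int_0^N\lambda^{p-1}\big(F+F^q\big)\,d\lambda.
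\]
\end{lem}
\begin{proof}
Let $R\in(0,\infty)$ be the last integral and let $\ell>0$. The range $\lambda\ge\ell$ contributes at most $R/\ell$ to the first integral. By H\"older's inequality, the range $\lambda<\ell$ contributes at most
\[
R^{1/q}\Big(\int_0^\ell\lambda^{(p-2-(p-1)/q)\,q'}d\lambda\Big)^{1/q'}=CR^{1/q}\,\ell^{(p-1)/2}.
\]
With $\ell=R^{1/p}$, both contributions are at most $CR^{1/p'}$.
\end{proof}

\subsection{The proof of Proposition \ref{propcom}}
\emph{Step 1: one scale.} We claim that
\begin{equation}\label{one}
|\mathcal R_s(g_1,g_2)|\le C\int_0^s\!\!\int|\nabla a|\,|\nabla P_\tau g_1|\,|\nabla P_{s-\tau}g_2|\,dx\,d\tau+C\,\omega(D;\sqrt s).
\end{equation}
Put $\phi=P_\tau g_1$, $\psi=P_{s-\tau}g_2$, $\theta=\tau/s$ and
\[
\Gamma(\tau)=\int a\cdot\big(\theta\,\psi\nabla\phi-(1-\theta)\,\phi\nabla\psi\big)=\int\psi\,a\cdot\nabla\phi+(1-\theta)\int D\phi\psi.
\]
The first expression shows that $\Gamma$ is continuous on $[0,s]$ and that $\mathcal R_s=\Gamma(s)-\Gamma(0)+\int Dg_1P_sg_2$. We differentiate the second expression, using $\partial_\tau\phi=\Delta\phi$, $\partial_\tau\psi=-\Delta\psi$ and
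\[
\Delta\phi\,\nabla\psi+\Delta\psi\,\nabla\phi=\dv(\nabla\phi\otimes\nabla\psi+\nabla\psi\otimes\nabla\phi)-\nabla(\nabla\phi\cdot\nabla\psi).
\]
After integration by parts, with $U=\theta\,\psi\nabla\phi+(1-\theta)\,\phi\nabla\psi$,
\[
\Gamma'(\tau)=\int(\nabla a+\nabla a^T)\nabla\phi\cdot\nabla\psi-\int D\,\dv U-\frac1s\int D\phi\psi.
\]
The first term gives the first term of \eqref{one}. For the second, the factors $\theta$ and $1-\theta$ ensure that $|U|\le Cs^{-1/2}$ and $|\dv U|\le C(\tau(s-\tau))^{-1/2}$. Hence, by \eqref{Kf},
\[
\Big|\int D\,\dv U\Big|\le\|D-P_sD\|_1\|\dv U\|_\infty+\|\nabla P_sD\|_1\|U\|_\infty\le\frac{C\,\omega(D;\sqrt s)}{\sqrt{\tau(s-\tau)}},
\]
whose integral in $\tau$ is $C\omega(D;\sqrt s)$. The third term combines with $\int Dg_1P_sg_2$, because
\[
\Big|\int Dg_1P_sg_2-\int D\phi\psi\Big|=\Big|\int\psi\,\big(P_\tau(Dg_1)-DP_\tau g_1\big)\Big|\le\iint G_\tau(x-y)|D(x)-D(y)|.
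\]
This is at most $C\omega(D;\sqrt s)$, and \eqref{one} follows.

\emph{Step 2: summing over scales.} Define
\[
w(\tau)=(p-1)\int_0^N\lambda^{p-2}\,\mathbf 1_{\tau<s_\lambda}\,d\lambda,\qquad H_i=\int_0^\infty w(\tau)\,|\nabla P_\tau g_i|^2\,d\tau.
\]
Then $w(s_\lambda)=\lambda^{p-1}$ for $0<\lambda<N$. Since $w$ is non-increasing, $w(\tau+\sigma)\le\sqrt{w(\tau)w(\sigma)}$. Integrate \eqref{one} against $\lambda^{p-1}d\lambda$ and use $|d\lambda|=ds/2s$. The last term gives $C[D]_{r,N}$. By Hilbert's inequality, the first is at most
\[
C\int|\nabla a|\int_0^\infty\!\!\int_0^\infty\frac{w(\tau+\sigma)}{\tau+\sigma}\,|\nabla P_\tau g_1|\,|\nabla P_\sigma g_2|\,d\tau\,d\sigma\,dx\le C\int|\nabla a|\sqrt{H_1H_2}\,dx.
\]

\emph{Step 3: the weighted square function.} We have $H_i=(p-1)\int_0^N\lambda^{p-2}Q_{s_\lambda}g_i\,d\lambda$. Apply Lemma \ref{lemint} at each point $x$, and then Lemma \ref{lemsq}:
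\[
\|H_i\|_{p'}^{p'}\le C\int_0^N\lambda^{p-1}\int\Big(Q_{s_\lambda}g_i+(Q_{s_\lambda}g_i)^{2p'}\Big)dx\,d\lambda\le C\,[g_i]_{r,N}.
\]
H\"older's inequality completes the proof.\qed

\section{Approximate entropy solutions: Proof of Theorem \ref{threg}}
We treat exact and discrete solutions together by allowing errors in the entropy inequalities, in the spirit of \cite{Ku,BP}.

\subsection{Definition}
For $\Phi$ defined on $\T^d\times[0,1]$, write $\langle\Phi,w\rangle=\int\Phi(x,w(x))\,dx$. The norm $\|\Phi\|_{C^k}$ is the largest sup norm of a derivative of order at most $k$. Let $\mathcal C$ be the set of $\Phi\in C^4$ that are convex in the second variable $\xi$, and put
\[
\cL_t\Phi=a(t,x)\cdot\int_0^\xi f'(k)\,\nabla_x\partial_k\Phi(x,k)\,dk-D(t,x)\,Z_\Phi,\qquad Z_\Phi(x,\xi)=\int_0^\xi f(k)\,\partial_k^2\Phi(x,k)\,dk.
\]

\begin{defn}\label{def}
A Borel function $u:[0,T]\times\T^d\to[0,1]$ is an \emph{$(\eps,\delta)$-solution} if there is a non-decreasing $E:[0,T]\to[0,\delta]$ such that, for all $\Phi\in\mathcal C$ and $s\le t$,
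\begin{equation}\label{ent}
\langle\Phi,u(t)\rangle-\langle\Phi,u(s)\rangle\le\int_s^t\langle\cL_\tau\Phi,u(\tau)\rangle\,d\tau+\eps\|\Phi\|_{C^4}+\big(E(t)-E(s)\big)\|\partial_\xi\Phi\|_\infty.
\end{equation}
An \emph{entropy solution} is a $(0,0)$-solution.
\end{defn}

Every $\Phi\in\mathcal C$ can be written as
\begin{equation}\label{rep}
\Phi(x,\xi)=\Phi(x,0)+\xi\,\varphi_*(x)-\int_0^1(\xi\wedge k)\,\varphi_k(x)\,dk,\qquad \varphi_*=\partial_\xi\Phi(\cdot,1),\quad \varphi_k=\partial^2_\xi\Phi(\cdot,k)\ge0.
\end{equation}
For $\eps=\delta=0$, \eqref{ent} is therefore a superposition of \eqref{eq} and of Kruzhkov's inequalities
\[
\partial_t(u\wedge k)+\dv\big(a\,f(u\wedge k)\big)\ge\mathbf 1_{k<u}\,f(k)\,D.
\]
If \eqref{ent} is only known for $s,t$ outside a null subset of $(0,T]$, the arguments below apply with those times avoided. Taking $\Phi=\pm\xi$ shows that $\int u(t)$ varies by at most $\eps+\delta$.

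No regularity in time is assumed on $a$. We use instead a weak variation bound on $u$. Let
\[
\dd(w,w')=\sup_{\|\Phi\|_{C^4}\le1}|\langle\Phi,w\rangle-\langle\Phi,w'\rangle|,\qquad H(w)=\frac12\int w^2.
\]
If $\|\Phi\|_{C^4}\le1$, then $\xi^2/2\pm\Phi$ belongs to $\mathcal C$ and has norm at most $2$. Consequently,
\begin{equation}\label{var0}
\langle\Phi,w'\rangle-\langle\Phi,w\rangle\le\beta\|\Phi\|_{C^4}\ \ \forall\,\Phi\in\mathcal C\quad\Longrightarrow\quad\dd(w,w')\le H(w)-H(w')+2\beta.
\end{equation}
Since $|\langle\cL_t\Phi,w\rangle|\le Cb(t)\|\Phi\|_{C^2}$, an $(\eps,\delta)$-solution with $\delta\le1$ satisfies
\begin{equation}\label{var}
\dd(u(s),u(t))\le V_u(t)-V_u(s)+2\eps\qquad(s\le t),
\end{equation}
where $V_u(t)=-H(u(t))+C\int_0^tb+2E(t)$ and $|V_u|\le CB$.

\subsection{Doubling the variables}
\begin{lem}\label{lemdouble}
Let $u,v$ be $(\eps,\delta)$-solutions with $\eps,\delta\le1$. Let $K(x,y)\ge0$ be smooth, with $\int K\,dx\le1$ and $\int K\,dy\le1$. Write $u\wedge v$ for $u(t,x)\wedge v(t,y)$, and $I(t)=\iint K\,u\wedge v$. Then for $s\le t$,
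\begin{multline*}
I(t)-I(s)\ge\int_s^t\!\!\iint f(u\wedge v)\big(a(x)\cdot\nabla_xK+a(y)\cdot\nabla_yK+D(x)K\big)\\
-\int_s^t\!\!\iint K\,|D(x)-D(y)|-2\delta-CB^2\|K\|_{C^6}\,\eps^{1/12}.
\end{multline*}
\end{lem}
\begin{proof}
We may assume $\eps>0$. Fix a smooth even convex function $\chi$ with $\chi(z)=|z|$ for $|z|\ge1$. Put $\kappa=\eps^{1/12}$ and
\[
m(\xi,\zeta)=\tfrac12\Big(\xi+\zeta-\kappa\,\chi\big(\tfrac{\xi-\zeta}\kappa\big)\Big),\qquad\Psi(x,\xi,y,\zeta)=-K(x,y)\,m(\xi,\zeta).
\]
Then $|m-\xi\wedge\zeta|\le\kappa$, and $\partial_\xi m,\partial_\zeta m$ are non-negative with sum $1$. The function $\Psi$ is convex in $\xi$ and in $\zeta$, and $\|\Psi\|_{C^6}\le C\kappa^{-5}\|K\|_{C^6}$. We write $\Psi[w,w']=\iint\Psi(x,w(x),y,w'(y))$. The operators $\cL^x$ and $\cL^y$ are $\cL$ acting on $(x,\xi)$ and on $(y,\zeta)$.

Split $[s,t]$ into $J=\lceil\eps^{-1/2}\rceil$ intervals $[\tau_j,\tau_{j+1}]$, on each of which $\int b\le B/J$. Apply \eqref{ent} to $u$ with $v$ frozen at $\tau_j$, and then to $v$ with $u$ frozen at $\tau_{j+1}$. Summing over $j$,
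\begin{multline*}
\Psi[u(t),v(t)]-\Psi[u(s),v(s)]\le2\delta+2J\eps\|\Psi\|_{C^4}\\
+\sum_j\int_{\tau_j}^{\tau_{j+1}}\Big((\cL^x_\tau\Psi)[u(\tau),v(\tau_j)]+(\cL^y_\tau\Psi)[u(\tau_{j+1}),v(\tau)]\Big)d\tau.
\end{multline*}
The function $(y,\zeta)\mapsto\int\cL^x_\tau\Psi(x,u(\tau,x),y,\zeta)\,dx$ has $C^4$ norm at most $Cb(\tau)\|\Psi\|_{C^6}$. By \eqref{var}, $\dd(v(\tau_j),v(\tau))\le V_v(\tau_{j+1})-V_v(\tau_j)+4\eps$. The same holds with the roles of $u$ and $v$ exchanged. So we may replace both frozen times by $\tau$, and the total error, including $2J\eps\|\Psi\|_{C^4}$, is at most
\[
C\|\Psi\|_{C^6}\Big(J\eps+\frac BJ(B+J\eps)\Big)\le CB^2\|K\|_{C^6}\,\eps^{1/12}.
\]

It remains to compute $\cL^x\Psi+\cL^y\Psi$. For $|k-\zeta|\ge\kappa$ we have $\partial_km(k,\zeta)=\mathbf 1_{k<\zeta}$. If $k\le\xi$ lies in the support of $\partial_k^2m(\cdot,\zeta)$, then $|k-\xi\wedge\zeta|\le\kappa$. Moreover $\partial_\xi m(0,\zeta)=1$ unless $\zeta\le\kappa$, in which case $|f(\xi\wedge\zeta)|\le\kappa$. Therefore
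\[
\int_0^\xi f'(k)\,\partial_km\,dk=f(\xi\wedge\zeta)+O(\kappa),\qquad\int_0^\xi f(k)\,\partial_k^2m\,dk=-f(\xi\wedge\zeta)\,\partial_\zeta m(\xi,\zeta)+O(\kappa).
\]
Up to a term whose integral is at most $C\kappa B\|K\|_{C^1}$, we obtain
\[
\cL^x\Psi+\cL^y\Psi=-f(\xi\wedge\zeta)\Big(a(x)\cdot\nabla_xK+a(y)\cdot\nabla_yK+K\big(D(x)\,\partial_\zeta m+D(y)\,\partial_\xi m\big)\Big).
\]
The convex combination of $D(x)$ and $D(y)$ differs from $D(x)$ by at most $|D(x)-D(y)|$. Since $|\Psi[u,v]+I|\le\kappa\|K\|_\infty$, the lemma follows.
\end{proof}

\subsection{The stability estimate}
\begin{prop}\label{propstab}
Let $1<p<\infty$, $0<\rho<r\le1$ and $N=\log(r/\rho)$. Any two $(\eps,\delta)$-solutions satisfy, with $X=\delta+B^2\rho^{-d-6}\eps^{1/12}$,
\begin{equation}\label{stab1}
[u(t),v(t)]_{r,N}\le C\Big([u(0),v(0)]_{r,N}+\int_0^T[D]_{r,N}\,dt+A_p^p+N^pX\Big).
\end{equation}
In particular,
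\begin{equation}\label{stab2}
\omega(u(t),v(t);\rho)\le C\big(\omega(u(0),v(0);r)+\Omega(r)+A_p^p\,N^{-p}+X\big).
\end{equation}
\end{prop}
\begin{proof}
The claim is trivial unless $\eps,\delta\le1$. Let $Y(t)=[u(t),v(t)]_{r,N}\le N^p$ and
\[
K(x,y)=\frac p{N^p}\int_0^N\lambda^{p-1}G_{s_\lambda}(x-y)\,d\lambda,\qquad\text{so that}\quad\|K\|_{C^6}\le C\rho^{-d-6}.
\]
By \eqref{equiv}, $N^{-p}Y$ is comparable to $\iint K|u(x)-v(y)|=\int u+\int v-2I$. Following \cite{BJ13,BJ}, we pass to the level sets $u_\xi=\mathbf 1_{\xi<u}$ and $v_\xi=\mathbf 1_{\xi<v}$, for which
\[
f(u(x)\wedge v(y))=\int_0^1f'(\xi)\,u_\xi(x)\,v_\xi(y)\,d\xi.
\]
Lemma \ref{lemdouble} and the approximate conservation of mass give
\[
Y(t)\le CY(0)+C\int_0^t\!\!\int_0^1\!\!\int_0^N\lambda^{p-1}|\mathcal R_{s_\lambda}(u_\xi,v_\xi)|\,d\lambda\,d\xi\,d\tau+C\int_0^T[D]_{r,N}+CN^pX.
\]
Since $\int_0^1|u_\xi(x)-u_\xi(y)|\,d\xi=|u(x)-u(y)|$, Lemma \ref{lemmod} shows that
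\[
\int_0^1\big([u_\xi]_{r,N}+[v_\xi]_{r,N}\big)\,d\xi\le CY.
\]
By Proposition \ref{propcom} and Jensen's inequality in $\xi$, the triple integral is at most
\[
CA_p\,(\sup Y)^{1-1/p}+C\int_0^T[D]_{r,N}.
\]
Take the supremum in $t$ and apply Young's inequality to get \eqref{stab1}. As $\omega$ is non-decreasing in the scale, division by $N^p$ gives \eqref{stab2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threg}]
Take $v=u$ and $\eps=\delta=0$. Use \eqref{stab2} with $(\sqrt r,r)$ in place of $(r,\rho)$, and \eqref{stab1} with $r=1$ and $N\to\infty$.
\end{proof}

\begin{rem}
A classical solution $u^\nu$ of \eqref{eq} with an added viscosity $\nu\Delta u$ is a $(d\nu T,0)$-solution, because $\int\partial_\xi\Phi(x,u)\Delta u\le\langle\Delta_x\Phi,u\rangle$. For $D=0$ and a common $BV$ datum, \eqref{stab2} gives $\|u^\nu-u\|_2^2\le\|u^\nu-u\|_1=O(|\log\nu|^{-p})$, with a constant depending only on $d,p,T,B,A_p$ and the datum. For such data this is the endpoint of the rates in \cite{MS}.
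\end{rem}

\section{The numerical schemes: Proof of Theorem \ref{thmain} and its corollaries}
\subsection{Monotone schemes are approximate solutions}
\begin{lem}\label{lemscheme}
If $\delta_h\le1$, then $u_h$ is an $(\eps,\delta)$-solution with $\eps=CB\eta^{1/8}$ and $\delta=C(\delta_h+\Omega(\eta^\alpha))$.
\end{lem}
\begin{proof}
As in \cite{CM}, monotonicity gives
\[
S^n(u^n\wedge k)\le u^{n+1}\wedge S^n(k)\le u^{n+1}\wedge k+\mathbf 1_{k<u^{n+1}}\big(S^n(k)-k\big).
\]
Let $\Phi\in\mathcal C$. Insert this into \eqref{rep} and apply \eqref{cons} to $\varphi_*$ and to each $\varphi_k$. Since $\int_0^1\varphi_k\,dk\le2\|\partial_\xi\Phi\|_\infty$, we find
\begin{equation}\label{step}
\langle\Phi,u^{n+1}\rangle-\langle\Phi,u^n\rangle\le\int_{t_n}^{t_{n+1}}\langle\cL_\tau\Phi,u^n\rangle\,d\tau+\mathcal D_n+2\eps_n\|\Phi\|_{C^4}+2\delta_n\|\partial_\xi\Phi\|_\infty,
\end{equation}
where $\mathcal D_n=\langle\bar D^nZ_\Phi,u^n\rangle-\langle\bar D^nZ_\Phi,u^{n+1}\rangle$. The right-hand side is at most $C(b_n+\eps_n+\delta_n)\|\Phi\|_{C^4}$. By \eqref{var0},
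\[
\sum_n\dd(u^n,u^{n+1})\le CB.
\]

To bound $\mathcal D_n$, let $\sigma=\eta^{1/(8d+8)}\le\eta^\alpha$ and replace $\bar D^n$ by $P_{\sigma^2}\bar D^n$. As $|Z_\Phi|\le2\|\partial_\xi\Phi\|_\infty$, this costs at most $C\|\partial_\xi\Phi\|_\infty\int_{t_n}^{t_{n+1}}\omega(D;\sigma)\,dt$. The function $\Theta=Z_\Phi\,P_{\sigma^2}\bar D^n$ has $W^{1,\infty}$ norm at most $C\sigma^{-d-1}b_n\|\Phi\|_{C^3}$. Mollifying it at the scale $\eta^{1/4}$ gives
\[
|\langle\Theta,u^n\rangle-\langle\Theta,u^{n+1}\rangle|\le C\eta^{-1/8}\,b_n\|\Phi\|_{C^3}\big(\eta^{1/4}+\eta^{-3/4}\dd(u^n,u^{n+1})\big).
\]
Since $\sum_nb_n\le B$ and $b_n\le\eta$, these terms add up to at most $CB\eta^{1/8}\|\Phi\|_{C^3}$.

Summing \eqref{step} proves \eqref{ent} between grid times, with
\[
E(t)=C\sum_{t_{n+1}\le t}\Big(\delta_n+\int_{t_n}^{t_{n+1}}\omega(D;\sigma)\Big).
\]
For general $s,t$, the two incomplete steps change the time integral by at most $C\eta\|\Phi\|_{C^2}$.
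\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
We may assume $\delta_h\le1$. For $\eta\le r\le1/2$, apply \eqref{stab2} at the scales $r^\alpha$ and $\rho=r^{2\alpha}\ge r$. Then $N=\alpha|\log r|$ and
\[
B^2\rho^{-d-6}\eps^{1/12}\le CB^3\eta^{1/96-2\alpha(d+6)}\le CB^3\eta^\alpha.
\]
The pair $(u_h,u_h)$ gives the first estimate. The pair $(u_h,u)$ with $r=\eta$ gives the second.
\end{proof}

\subsection{Proof of Proposition \ref{propcons}}
Let $\varphi_i$ be the mean of $\varphi$ on $V_i$, and normalize $\|\varphi\|_{C^2}=1$.

\emph{Type (I).} Summation by parts gives
\[
\int(S^n(w)-w)\,\varphi=\Delta t\,h^d\sum_{m,l,j}F^l_j(a^n_m,w_m)\,\frac{\varphi_{m+j}-\varphi_{m+j-\mathbf e_l}}h,
\]
where $m$ runs over one period. The quotient differs from the mean of $\partial_l\varphi$ on $V_m$ by at most $C\min(1,h(1+|j|))\le Ch^\gamma(1+|j|^\gamma)$. Hence, for every cellwise constant $w$ with values in $[0,1]$,
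\begin{equation}\label{cart}
\Big|\int(S^n(w)-w)\,\varphi-\Delta t\int f(w)\,a^n\cdot\nabla\varphi\Big|\le Ch^\gamma\Delta t\,(1+\|a^n\|_1),
\end{equation}
which implies the claim.

\emph{Type (II).} Let $\Pi$ denote cell averaging. By \eqref{Kf} and Poincar\'e's inequality on the cells,
\begin{equation}\label{proj}
\|g-\Pi g\|_1\le2\|g-P_{h^2}g\|_1+Ch\|\nabla P_{h^2}g\|_1\le C\,\omega(g;h).
\end{equation}
Since $S^n(k)=k-f(k)\,\Pi\bar D^n$, we get $\delta_h\le C\,\Omega(h)$.

Next we prove a weak $BV$ inequality of the kind used in \cite{EGH}. We drop the index $n$ and put
\[
\beta_{ij}=\beta_{ji}=\max_{k\text{ between }u_i,\,u_j}|F_{ij}(u_i,u_j)-F_{ij}(k,k)|,\qquad Y_n=\sum_{i,j}\frac{\beta_{ij}^2}{L_{ij}},
\]
with $0/0=0$. Between $u_j$ and $u_i$, the function $k\mapsto F_{ij}(u_i,u_j)-F_{ij}(k,k)$ has the sign of $u_i-u_j$ and is $L_{ij}$-Lipschitz. Also $\beta_{ij}\le L_{ij}|u_i-u_j|$. Its integral from $u_j$ to $u_i$ is therefore at least $\beta_{ij}^2/(2L_{ij})$. With $\mathcal F(\xi)=\int_0^\xi f$, this gives
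\[
\sum_{i,j}u_iF_{ij}(u_i,u_j)=\frac12\sum_{i,j}(u_i-u_j)F_{ij}(u_i,u_j)\ge\frac14Y_n+\int\mathcal F(u^n)\,\bar D^n.
\]
On the other hand, $|V_i|\,|u_i^{n+1}-u_i|\le\sum_j\beta_{ij}+z_i$, where $z_i=|\sum_jF_{ij}(u_i,u_i)|$. We have $z_i\le|V_i|/4$ by the CFL condition, and $\sum_iz_i\le Cb_n$. The inequality $(x+z)^2\le\frac32x^2+3z^2$, Cauchy--Schwarz and the CFL condition yield
\[
\frac12\sum_i|V_i|\,(u_i^{n+1}-u_i)^2\le\frac3{16}Y_n+Cb_n.
\]
The last two displays give $H(u^{n+1})-H(u^n)\le-Y_n/16+Cb_n$. Thus $\sum_nY_n\le CB$.

Now let $w=u^n\wedge k$. Monotonicity of the flux gives $|F_{ij}(w_i,w_j)-F_{ij}(w_i,w_i)|\le\beta_{ij}$. Let $\varphi_{ij}$ be the mean of $\varphi$ on $\Gamma_{ij}$. By antisymmetry,
\[
\int(S^n(w)-w)\,\varphi=\sum_{i,j}(\varphi_{ij}-\varphi_i)F_{ij}(w_i,w_j)=\sum_if(w_i)\sum_j(\varphi_{ij}-\varphi_i)\,a_{ij}+O\Big(\sum_{i,j}h_i\beta_{ij}\Big).
\]
Let $n_{ij}$ be the outer normal to $V_i$ on $\Gamma_{ij}$ and $\bar a_i$ the mean of $\bar a$ on $V_i$. The divergence theorem gives
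\[
\int_{V_i}\bar a\cdot\nabla\varphi-\sum_j(\varphi_{ij}-\varphi_i)\,a_{ij}=\sum_j\int_{\Gamma_{ij}}(\varphi-\varphi_{ij})(\bar a-\bar a_i)\cdot n_{ij}-\int_{V_i}(\varphi-\varphi_i)\bar D.
\]
By the trace inequality $\int_{\partial V_i}|\bar a-\bar a_i|\le C|\nabla\bar a|(V_i)$, this is $O(h|\nabla\bar a|(V_i))$. Hence $\eps_n\le C\sum_{i,j}h_i\beta_{ij}+Chb_n$. Finally,
\[
\sum_{n,i,j}h_i\beta_{ij}\le\Big(\nu\sum_nY_n\Big)^{1/2}\le C\sqrt{B\nu}.\tag*{\qed}
\]

\subsection{Proof of the corollaries}
\begin{proof}[Proof of Corollary \ref{corrate}]
For cell averages, $\|\Delta t\,a^n-\bar a^n\|_1\le Chb_n$. By Proposition \ref{propcons} we may take $\eta=O(h^\gamma)$ for type (I) and $\eta=O(h^{1/2})$ for type (II). Theorem \ref{thmain} and \eqref{proj} give the rate.

A cellwise constant function $0\le w\le1$ on a quasi-uniform mesh has total variation $O(1/h)$. Hence
\begin{equation}\label{low}
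\omega(u(1);h^2)\le2\|u(1)-w\|_1+Ch,
\end{equation}
and Theorem \ref{thopt} with $r=h^2$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cordisc}]
We may assume that $h$ is small. Let $\sigma=h^{\gamma/(2d+4)}$ and define $a(t)=P_{\sigma^2}a^n$ on $[t_n,t_{n+1})$. The discrete Sobolev bound gives $\Delta t\sum_n\|a^n(\cdot+z)-a^n\|_p\le C(|z|+h)$. It follows that $A_p+B\le C$ and $\sum_n\|\Delta t\,a^n-\bar a^n\|_1\le C\sigma$. The CFL bound gives $b_n\le Ch/\sigma\le C\sigma$. So we may take $\eta=C\sigma$.

Apply \eqref{cart} to $w=k$ and $\varphi=G_{\sigma^2}(x-\cdot)$, whose $C^2$ norm is at most $C\sigma^{-d-2}$. For all $x$ and $k$,
\[
|\tilde f(k)\,P_{\sigma^2}D^n-f(k)\,D(t_n)|\le Ch^{\gamma/2}(1+\|a^n\|_1).
\]
This implies $\delta_h\le C\Delta t\sum_n\omega(D^n;\sigma)+Ch^{\gamma/2}$. Choosing $k$ with $f(k)\ne0$, it also implies $\Omega(r)\le C\Delta t\sum_n\omega(D^n;r)+Ch^{\gamma/2}$. Now apply Theorem \ref{thmain} at the scale $\max(r,\eta)$, whose logarithm is comparable to $\log r$ when $r\ge h$.
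\end{proof}

\section{Optimality and the endpoint: Proofs of Theorems \ref{thopt} and \ref{thbv}}
\subsection{Proof of Theorem \ref{thopt}}
It suffices to treat $d=2$, since the other variables can be left idle. We use the mixer of Alberti, Crippa and Mazzucato \cite[\S8]{ACM}, in the form stated in \cite[\S4]{BD}. It consists of smooth pairs $(\varrho_n,v_n)$ on $[0,1]\times\R^2$, vanishing outside the unit square, with
\[
\partial_t\varrho_n+v_n\cdot\nabla\varrho_n=0,\qquad\varrho_n(1)=\varrho_{n+1}(0).
\]
On each square $x_0+\ell_n(0,1)^2$ of the grid of step $\ell_n=5^{-n}/2$ in the unit square,
\[
\varrho_n=\Theta\Big(t,\frac{x-x_0}{\ell_n}\Big),\qquad v_n=\ell_n\,W\Big(t,\frac{x-x_0}{\ell_n}\Big).
\]
Here $(\Theta,W)$ belongs to a fixed finite family of smooth pairs, $\Theta$ is non-constant with mean zero, and $W$ is divergence-free and tangent to the boundary.

Write $v_n=\nabla^\perp\psi_n$ with $\psi_n=0$ outside the unit square. By tangency, $\psi_n$ vanishes on the grid lines. Thus, for $k\le2$,
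\begin{equation}\label{sc}
|\nabla^k\psi_n|\le C\ell_n^{2-k},\qquad|\nabla^k\varrho_n|\le C\ell_n^{-k}.
\end{equation}
Let $\varrho,\psi$ be obtained by running the $n$-th pair during the time interval $[n,n+1]$.

We now turn this linear solution into a solution for the flux $f$. Choose $u_*$ and $\kappa>0$ such that $\tilde u=u_*+\kappa\varrho$ takes values in a compact interval on which $f$ is $C^3$ and $f'\ne0$. Define
\[
\tilde a=\nabla^\perp\Big(\frac\psi{f'(\tilde u)}\Big).
\]
This field is divergence-free, and \eqref{sc} gives $|\tilde a|+|\nabla\tilde a|\le C$. Since $\nabla^\perp\tilde u\cdot\nabla\tilde u=0$,
\[
\dv(\tilde a\,f(\tilde u))=f'(\tilde u)\,\tilde a\cdot\nabla\tilde u=\nabla^\perp\psi\cdot\nabla\tilde u=-\partial_t\tilde u.
\]
So $\tilde u$ is a locally Lipschitz solution of \eqref{eq}, and hence an entropy solution.

It remains to speed it up on a small set, as is done in \cite{BN} for the linear equation. Let $N=\lceil|\log r|\rceil$ and $\lambda=1/\lceil N^p\rceil$. On $[0,\lambda]^2$ put
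\[
u(t,x)=\tilde u(Nt,x/\lambda),\qquad a(t,x)=N\lambda\,\tilde a(Nt,x/\lambda).
\]
Repeat this along the strip $0\le x_2\le\lambda$, and set $u=u_*$ and $a=0$ elsewhere. Then $\|a\|_\infty\le CN\lambda\le C$, $\|\nabla a\|_p\le CN\lambda^{1/p}\le C$ and $\|\nabla u(0)\|_1\le C$. The function $u(1)-u_*$ has mean zero on each square of a grid of step $\lambda\ell_N$, and these squares have diameter at most $r$. Therefore
\[
4\,\omega(u(1);r)\ge\|u(1)-u_*\|_1\ge c\lambda\ge c'\,|\log r|^{-p}.\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{thbv}}
Parts 1 and 2 follow from one statement.

\medskip\noindent\emph{Claim. Let the fields $a_n$ satisfy $B\le M$ and $\Omega\le\omega_0$. Let $u_n,v_n$ be $(\eps_n,\delta_n)$-solutions for $a_n$, with $\eps_n,\delta_n\to0$. If $u_n(0)$ and $v_n(0)$ converge in $L^1$ to the same limit $w$, then $\sup_t\|u_n(t)-v_n(t)\|_1\to0$.}

\medskip
Indeed, constant sequences give uniqueness. Part 2 follows by contradiction from Lemma \ref{lemscheme}, since the initial data lie in a compact subset of $L^1$. If $f(1)=0$ or $D=0$, Godunov's scheme on cubic meshes preserves $[0,1]$, and its CFL condition holds for small enough time steps. By Proposition \ref{propcons} and the Claim, the approximations form a Cauchy sequence as $h$ and the time steps tend to $0$. The limit satisfies \eqref{ent} with $\eps=\delta=0$.

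\emph{Step 1: weak limits.} It is enough to prove the Claim along a subsequence, at given times $T_n>0$. Definition \ref{def} and $\Omega$ are invariant under changes of time. So we may assume that $T_n=T=1$ and that $b(t)\le M$ for every field $a_n$.

By \eqref{var}, for smooth $\Phi$ the functions $t\mapsto\langle\Phi,u_n(t)\rangle$ are uniformly $o(1)$-close to functions of uniformly bounded variation. Helly's theorem and a diagonal argument give a subsequence such that, for every $t$,
\[
\mathbf 1_{\xi<u_n(t,x)}\overset*\rightharpoonup g(t,x,\xi),\qquad\mathbf 1_{\xi<v_n(t,x)}\overset*\rightharpoonup g'(t,x,\xi).
\]
By monotonicity in $\xi$, these limits also hold weakly in $x$ for almost every $\xi$. Hence, for every $t$, the functions $u_n(x)\wedge v_n(y)$ and $f(u_n(x)\wedge v_n(y))$ converge weakly-$*$ to
\[
m(t,x,y)=\int_0^1g(t,x,\xi)\,g'(t,y,\xi)\,d\xi,\qquad F(t,x,y)=\int_0^1f'(\xi)\,g(t,x,\xi)\,g'(t,y,\xi)\,d\xi.
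\]

The fields $a_n$ and $D_n=\dv a_n$ are within $C(M\sqrt s+\omega_0(\sqrt s))$ of $P_sa_n$ and $P_sD_n$ in $L^1_{t,x}$. The latter are bounded in $L^\infty$ for fixed $s$. Along a subsequence, $a_n$ therefore converges weakly to a field $a\in L^\infty(0,1;BV)$ with $D\in L^1$.

Suppose that $\Theta_n$ is bounded and $\Theta_n(t)\overset*\rightharpoonup\Theta(t)$ for every $t$. Then $P_s\Theta_n\to P_s\Theta$ in $L^1_{t,x}$, so $\iint P_sD_n\,P_s\Theta_n\to\iint P_sD\,P_s\Theta$. Letting $s\to0$ gives $\iint D_n\Theta_n\to\iint D\,\Theta$, and likewise for $a_n$. We can thus pass to the limit in the first integral of Lemma \ref{lemdouble}.

\emph{Step 2: concentrating the kernel.} Take $K(x,y)=\varphi(x)\,r^{-d}\vartheta((x-y)/r)$. Here $0\le\varphi\le1$ is smooth, and $\vartheta\in C_c^\infty(\R^d)$ is a probability density supported in $|z|\le R$. The second integral in Lemma \ref{lemdouble} is at most $\omega_0(Rr)$. With $y=x-rz$, the limit of the first integral is
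\[
\int_s^t\!\!\iint F(\tau,x,x-rz)\Big(\vartheta\,a\cdot\nabla\varphi+\varphi(x)\Big(\frac{a(x)-a(x-rz)}r\cdot\nabla\vartheta(z)+D(x)\,\vartheta(z)\Big)\Big)dx\,dz\,d\tau.
\]
As $r\to0$, $F(\tau,x,x-rz)\to F(\tau,x,x)$ in measure, and the same holds for $m$. From now on $F$ and $m$ denote these diagonal values.

Write $\nabla a=\nabla^{ac}a+\mathsf M\,|\nabla^sa|$. Then $\operatorname{tr}\nabla^{ac}a=D$ and $\operatorname{tr}\mathsf M=0$. The difference quotient equals $\int_0^1\nabla a(\cdot-\theta rz)\,z\,d\theta$. Its absolutely continuous part converges in $L^1$ to $\nabla^{ac}a\,z$, and
\[
\int\big(\nabla^{ac}a\,z\cdot\nabla\vartheta+D\,\vartheta\big)\,dz=0.
\]
We bound the singular part using $|F|\le1$. With $\Lambda_\vartheta=\int|\mathsf Mz\cdot\nabla\vartheta(z)|\,dz$, we obtain for all $s\le t$
\begin{equation}\label{lim}
\int\varphi\,(m(t)-m(s))\ge\int_s^t\!\!\int F\,a\cdot\nabla\varphi-\int_s^t\!\!\int\varphi\,\Lambda_\vartheta\,d|\nabla^sa|\,d\tau.
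\end{equation}

\emph{Step 3: choosing the kernel.} By \eqref{lim}, $\partial_tm+\dv(aF)$ is a measure whose negative part is at most $\Lambda_\vartheta|\nabla^sa|$, for every $\vartheta$. We now use Alberti's averaging; see \cite{Am} for the method. For a trace-free matrix $\mathsf M$, the probability density
\[
\vartheta(z)=\frac1L\int_0^L\vartheta_0(e^{-\tau\mathsf M}z)\,d\tau
\]
has $\Lambda_\vartheta\le2/L$. Taking the infimum over a countable dense family of kernels shows that $\partial_tm+\dv(aF)\ge0$.

Thus $\int m(t)$ is non-decreasing outside a null set of times. Moreover \eqref{lim} with $\varphi=1$ gives $\int m(t)-\int m(s)\ge-C(t-s)$ for all $s\le t$. It follows that $\int m(1)\ge\int m(0)=\int w$. By conservation of mass, $\iint g(1)=\iint g'(1)=\int w$. So at time $1$,
\[
\iint\big(g(1-g')+g'(1-g)\big)\,dx\,d\xi=2\int w-2\int m(1)\le0.
\]
Hence $g=g'$ takes only the values $0$ and $1$, and $u_n(1)$ and $v_n(1)$ converge strongly to the same limit. This proves the Claim.

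\emph{Part 3.} By \cite[Theorem 1.2]{BC}, for each $M\ge1$ there is a smooth divergence-free field on $[0,1]\times\T^2$ with $A_1\le CM$ and the following property. Its flow carries $\{0\le x_2<1/2\}$ to a set whose density in every ball of radius $r=e^{-M\log M}$ is within $r$ of $1/2$.

Take $f(u)=u$ and let $u(0)$ be the indicator of this half torus. Then $\omega(u(1);r)\ge1/2-r$, while \eqref{reg} with $p=1$ would bound it by $C(\sqrt r+1/\log M)$. This is impossible for large $M$.

For the error estimate, subtract from $a$ its spatial mean. This only translates $u(t)$, and it gives $B\le CM$. Use the upwind scheme on a cubic mesh with $\sqrt r\le h\le2\sqrt r$ and small time steps, so that $\eta=CM\sqrt h$ is admissible. With $p=1$, Theorem \ref{thmain} would give $\|u_h(1)-u(1)\|_1\to0$ as $M\to\infty$, contradicting \eqref{low}.\qed

\end{document}
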